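\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bp}{\mathbf p}
\newcommand{\cO}{\mathcal O}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{$S$-matrix in arbitrary finite orbifolds of tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

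\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a strongly rational vertex operator algebra and let $G$ be any finite group of automorphisms of $V^{\otimes k}$. We express the $S$-matrix of $(V^{\otimes k})^G$, and the matrix of every other element of $SL_2(\Z)$, in terms of the tensor factors of $V$. For $G\le S_k$ this proves Bantay's formulas for the $S$-matrix and the fusion rules.
\end{abstract}

\section{Introduction}

Let $V$ be a strongly rational vertex operator algebra and $k$ a positive integer. The automorphism group of $V^{\otimes k}$ contains $S_k$ and the wreath product $\Aut(V)\wr S_k$, and it can be larger than both. Dong, Xu and Yu \cite{DXY1} computed the $S$-matrix of $(V^{\otimes k})^G$ for the group $G$ generated by a $k$-cycle. Here we compute it for every finite subgroup $G$ of $\Aut(V^{\otimes k})$.

Cyclic permutation orbifolds were first treated systematically in \cite{BHS}. Bantay \cite{Ba1,Ba2} then gave formulas for the characters, modular matrices and fusion rules for all $G\le S_k$. His derivation is a physical one. It uses covering surfaces and reads the modular matrices off the characters, which need not be linearly independent. On the mathematical side, the twisted modules for permutations, and for their products with diagonal automorphisms, were constructed in \cite{BDM}. The covering picture was established in genus zero in \cite{G}. The $S$-matrix was obtained for a cycle of prime length in \cite{DRX2} and studied for a cycle of any length in \cite{DXY1}. Fusion products in the cyclic case are the subject of \cite{DXY2,JS}. Permutation orbifolds of holomorphic theories are treated in \cite{EG}, and the categorical problem for $k=2$ in \cite{LR}.

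The orbifold $U^G$ of a strongly rational vertex operator algebra $U$ is again strongly rational. For solvable $G$ this is due to \cite{M,CM}. For all finite $G$ it follows from McRae's theorem \cite{Mc} and the recent preprint of Riesen \cite{R}. Moreover, Dong, Ren and Xu \cite{DRX2} showed how to recover the $S$-matrix of $U^G$ from the modular transformations of the twisted trace functions of $U$. What has to be found, then, is how these functions transform for $U=V^{\otimes k}$ and an arbitrary commuting pair $(g,h)$ of automorphisms of finite order.

Our main result is Theorem \ref{main}. It gives the matrix of every $\gamma\in SL_2(\Z)$ for $(V^{\otimes k})^G$ in terms of twisted modules and modular matrices of the tensor factors of $V$. The group $G$ need not be solvable or consist of permutations, and the positivity of conformal weights assumed in \cite{DRX2,DXY1} is not needed. For $G\le S_k$ only the ordinary modular representation and the conformal weights of $V$ enter, and we obtain a proof of Bantay's formulas. Specializing further gives the cyclic case, with two corrections to \cite{DXY1} for composite $k$. To our knowledge the formula for general $G$ has not appeared before, even heuristically.

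The proof has three steps. First, a strongly rational vertex operator algebra factors uniquely into indecomposable tensor factors, so that every automorphism permutes these factors. The argument is modelled on Kneser's proof \cite{K} of the corresponding theorem for lattices. Second, the change of variable of \cite{BDM} extends to all automorphisms of finite order. Third, on each orbit of $\langle g,h\rangle$, a trace function restricted to a \emph{single} tensor factor is a twisted trace function of that factor on Bantay's covering torus. These restrictions remain linearly independent, and so they determine the modular matrices.

Section 2 fixes conventions and states the results we quote. Section 3 deals with automorphisms and twisted modules of tensor products. Section 4 computes the twisted trace functions and their transformations. Section 5 contains the main theorem and its consequences.

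\section{Preliminary}

This section collects what we need on twisted modules and trace functions.

\subsection{Basics}

A vertex operator algebra $U$ is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. Tensor products of such algebras are strongly rational. We write $c_U$ for the central charge.

Let $g\in\Aut(U)$ with $g^N=1$. As in \cite{DLM}, a \emph{$g$-twisted module} is a space $M$ with operators $Y_M(u,z)\in\Hom(M,M((z^{1/N})))$, linear in $u$, such that
\begin{equation}\label{mono}
Y_M(\one,z)=1,\qquad Y_M(gu,z)=Y_M(u,e^{2\pi i}z),
\end{equation}
and, whenever $gu=e^{-2\pi is}u$,
\begin{multline}\label{jac}
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y_M(u,z_1)Y_M(v,z_2)-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)Y_M(v,z_2)Y_M(u,z_1)\\
=z_1^{-1}\Big(\frac{z_2+z_0}{z_1}\Big)^{s}\delta\Big(\frac{z_2+z_0}{z_1}\Big)Y_M(Y(u,z_0)v,z_2).
\end{multline}
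In (\ref{mono}), each $z^r$ is replaced by $e^{2\pi ir}z^r$. We also require $L(0)$ to be diagonalizable, with finite-dimensional eigenspaces and spectrum bounded below.

Zhu \cite{Z} defined a second vertex operator algebra structure on $U$ by
\[
Y[u,w]=Y(e^{wL(0)}u,e^w-1)=\sum_j u[j]w^{-j-1}.
\]
Its conformal vector is $\tilde\omega=\omega-\frac{c_U}{24}\one$, and its grading operator is denoted by $L[0]$. This structure is compatible with tensor products. For a twisted module $M$ put
\[
X_M(u,z)=Y_M(z^{L(0)}u,z)=\sum_s u\{s\}z^{-s},\qquad o_M(u)=u\{0\},\qquad \tilde L_M=o_M(\tilde\omega)=L(0)-\frac{c_U}{24}.
\]
Then $[L(0),u\{s\}]=-s\,u\{s\}$, and the second condition in (\ref{mono}) reads
\begin{equation}\label{mono2}
(gu)\{s\}=e^{-2\pi is}u\{s\}.
\end{equation}
The following reformulation of the Jacobi identity is of a standard kind; compare \cite{L2}.

\begin{lemma}\label{crit}
Assume (\ref{mono}). Then (\ref{jac}) holds if and only if, for all $u,v\in U$ and all large $m$,
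\begin{gather}
F(z_1,z_2):=(z_1/z_2-1)^mX_M(u,z_1)X_M(v,z_2)=(z_1/z_2-1)^mX_M(v,z_2)X_M(u,z_1),\label{loc}\\
F(ze^w,z)=(e^w-1)^mX_M(Y[u,w]v,z).\label{ass}
\end{gather}
In that case, if $gu=e^{-2\pi is}u$, then
\begin{equation}\label{comm}
[u\{s\},X_M(v,z)]=z^s\sum_{j\ge0}\frac{s^j}{j!}X_M(u[j]v,z).
\end{equation}
\end{lemma}

\begin{proof}
We may take $u,v$ homogeneous with $gu=e^{-2\pi is}u$. Condition (\ref{loc}) is locality, which follows from (\ref{jac}). Assume it. Then $E(z_1,z_2)=(z_1-z_2)^mY_M(u,z_1)Y_M(v,z_2)$, applied to any vector, has exponents bounded below in both variables. The left side of (\ref{jac}) multiplied by $z_0^m$ is
\[
z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)E(z_1,z_2)=z_1^{-1}\Big(\frac{z_2+z_0}{z_1}\Big)^{s}\delta\Big(\frac{z_2+z_0}{z_1}\Big)E(z_2+z_0,z_2).
\]
So (\ref{jac}) is equivalent to $E(z+z_0,z)=z_0^mY_M(Y(u,z_0)v,z)$. The invertible substitution $z_0=z(e^w-1)$ turns this into (\ref{ass}), because
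\[
Y\big((ze^w)^{L(0)}u,z(e^w-1)\big)z^{L(0)}v=z^{L(0)}Y[u,w]v.
\]
The same substitution in $[u_n,Y_M(v,z)]=\Res_{z_0}(z+z_0)^nY_M(Y(u,z_0)v,z)$, with $n=\mathrm{wt}\,u-1+s$, gives $[u\{s\},X_M(v,z)]=z^s\Res_we^{sw}X_M(Y[u,w]v,z)$. This is (\ref{comm}).
\end{proof}

\begin{definition}
Let $f:U\to U'$ be an isomorphism, and let $M,M'$ be twisted modules for $U,U'$. An \emph{$f$-map} is a linear bijection $\phi:M\to M'$ with $\phi Y_M(u,z)=Y_{M'}(fu,z)\phi$ for all $u$. We write ${}^fM$ for the space $M$ on which $u'\in U'$ acts by $Y_M(f^{-1}u',z)$.
\end{definition}

Thus an $f$-map is an isomorphism ${}^fM\to M'$. It commutes with $L(0)$, and it is unique up to a scalar if $M$ is irreducible. If $M$ is $g$-twisted, then ${}^fM$ is $fgf^{-1}$-twisted, and by (\ref{mono2}) the operator $e^{2\pi i\tilde L_M}$ is a $g$-map of $M$. We call $M$ \emph{$h$-stable} if there is an $h$-map $M\to M$.

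\subsection{Modular invariance}

Let $g,h\in\Aut(U)$ be commuting elements of finite order. A \emph{marked module of type $(g,h)$} is a pair $\bM=(M,\phi)$, where $M$ is an irreducible $g$-twisted module and $\phi:M\to M$ is an $h$-map. Its trace function is
\[
Z_\bM(u,\tau)=\tr_M o_M(u)\,\phi\, e^{2\pi i\tau\tilde L_M}\qquad(u\in U,\ \operatorname{Im}\tau>0).
\]
Integral matrices $\gamma=\sm abcd$ of positive determinant act on the right on functions of $(u,\tau)$ by
\[
(Z|\gamma)(u,\tau)=Z\Big((c\tau+d)^{-L[0]}u,\frac{a\tau+b}{c\tau+d}\Big).
\]
Put $\Gamma=SL_2(\Z)$, $S=\sm0{-1}10$, $T=\sm1101$ and $(g,h)\gamma=(g^ah^c,g^bh^d)$.

The next theorem is from \cite{Z,DLM}. The complete reducibility in (1), which is a hypothesis in \cite{DLM}, holds by \cite{CM,ADJR}.

\begin{theorem}\label{DLM}
Let $U$ be strongly rational.

(1) Every $g$-twisted module is completely reducible, and there are finitely many irreducible ones.

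(2) Choose one marking on each $h$-stable irreducible $g$-twisted module. The resulting functions $Z_\bM$ are holomorphic in $\tau$ and linearly independent.

(3) For $\gamma\in\Gamma$ there are constants $\rho_U(\gamma)_{\bM,\bN}$ such that
\[
Z_\bM|\gamma=\sum_\bN\rho_U(\gamma)_{\bM,\bN}Z_\bN,
\]
where $\bN$ runs over marked modules of type $(g,h)\gamma$ chosen as in (2).

(4) The number of irreducible $g$-twisted modules is the number of $g$-stable irreducible $U$-modules.
\end{theorem}

The number $\rho_U(\gamma)_{\bM,\bN}$ depends only on $\gamma$, $\bM$ and $\bN$. Multiplying the markings of $\bM$ and $\bN$ by scalars $s$ and $s'$ multiplies it by $s/s'$. For $g=h=1$ and identity markings we get Zhu's representation of $\Gamma$, and $\rho_U(S)$ is the \emph{$S$-matrix of $U$}.

\begin{theorem}[\cite{M,CM} for solvable $G$; \cite{Mc,R} in general]\label{reg}
If $U$ is strongly rational and $G\le\Aut(U)$ is finite, then $U^G$ is strongly rational.
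\end{theorem}

The preprint \cite{R} is used only in Section 5, and only for nonsolvable groups.

\section{Automorphisms and twisted modules of $V^{\otimes k}$}

We first show that every automorphism permutes suitable tensor factors. We then describe its twisted modules, one cycle at a time. Throughout, $U\ne\C$ is strongly rational.

\subsection{Tensor factors}

We write $U=A\otimes B$ if $A,B$ are vertex subalgebras with conformal vectors $\omega^A,\omega^B$ such that $a\otimes b\mapsto a_{-1}b$ is an isomorphism of vertex operator algebras. We then call $A$ a \emph{tensor factor} of $U$. A vertex operator algebra other than $\C$ is \emph{indecomposable} if its only tensor factors are $\C$ and itself. Recall that $R_U=U/C_2(U)$ is a graded commutative algebra and that $R_{A\otimes B}=R_A\otimes R_B$.

\begin{lemma}
If $U=A\otimes B$, then $A$ is strongly rational.
\end{lemma}

\begin{proof}
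The lowest weights of $A$ and $B$ are nonpositive and add up to $0$. So both are $0$, and $A_0\otimes B_0=\C\one$. An ideal $J$ of $A$ gives an ideal $J\otimes B$ of $U$, so $A$ is simple. It is self-dual because $L(1)A_1=0$ \cite{L1}, and $C_2$-cofinite because $R_U=R_A\otimes R_B$. Finally, let $N\subset M$ be admissible $A$-modules. There is a $U$-linear projection $M\otimes B\to N\otimes B$. It commutes with $L^B(0)$, whose kernel is $M\otimes\one$. Hence it restricts to an $A$-linear projection $M\to N$, and $A$ is rational.
\end{proof}

\begin{lemma}\label{refine}
If $U=A\otimes B=D\otimes E$, then $E=(E\cap A)\otimes(E\cap B)$.
\end{lemma}

\begin{proof}
The space $C_2(U)$ lies in weights at least $2$, so $U_1$ embeds in the finite-dimensional graded algebra $R_U$. For $u\in U_1$ let $\nu(u)$ be the largest $n\ge0$ with $u^n\ne0$ in $R_U$. Then $\nu(u)\ge1$ for $u\neq0$. The binomial theorem in $R_A\otimes R_B$ gives
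\[
\nu(a+b)=\nu(a)+\nu(b)\qquad(a\in A_1,\ b\in B_1),
\]
and the same holds for $D_1$ and $E_1$.

Call $u\ne0$ \emph{minimal} if it is not a sum of nonzero vectors $u',u''\in U_1$ with $\nu(u)=\nu(u')+\nu(u'')$. By induction on $\nu$, minimal vectors span $U_1$. Since $U_1=A_1\oplus B_1=D_1\oplus E_1$, a minimal vector lies in $A_1$ or $B_1$, and also in $D_1$ or $E_1$. It is therefore a common eigenvector of $L^A(0)$ and $L^D(0)$. So these operators commute on $U_1$, and $L^D(0)A_1\subset A_1$.

Now $U_2=A_2\oplus B_2\oplus(A_1\otimes B_1)$. Write accordingly $\omega^D=\alpha+\beta+\sum_ja^j\otimes b^j$, with the $b^j$ linearly independent. Define $(a,u)\one=a_1u$ on $A_1$. This form is nondegenerate, since $A$ is self-dual. For $u\in A_1$ we have
\[
L^D(0)u=\alpha_1u+\sum_j(a^j,u)\,b^j.
\]
The left side lies in $A_1$, so all $a^j$ vanish.

Thus $L^D(0)=\alpha_1\otimes1+1\otimes\beta_1$. The operators $\alpha_1$ and $\beta_1$ are the restrictions of $L^D(0)$ to $A$ and $B$, so they are diagonalizable with nonnegative eigenvalues. It follows that
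\[
E=\ker L^D(0)=\ker\alpha_1\otimes\ker\beta_1=(E\cap A)\otimes(E\cap B).
\]
The two summands of $\omega^E=(\omega^A-\alpha)+(\omega^B-\beta)$ then lie in $E\cap A$ and $E\cap B$. On these subalgebras their nonnegative modes agree with those of $\omega^E$, so they are conformal vectors for them.
\end{proof}

\begin{theorem}\label{unique}
$U$ has finitely many indecomposable tensor factors, and it is their tensor product. Every automorphism of $U$ permutes them. In particular, $\Aut(V^{\otimes k})=\Aut(V)\wr S_k$ if $V$ is strongly rational and indecomposable.
\end{theorem}

\begin{proof}
A factor other than $\C$ has a nonzero conformal vector, so a decomposition has at most $\dim U_2$ such factors. Hence $U=\bigotimes_{x\in\Omega}V^{(x)}$ with $\Omega$ finite and each $V^{(x)}$ indecomposable.

Let $U=D\otimes E$ with $E$ indecomposable. By Lemma \ref{refine}, for each $x$ either $E\subset V^{(x)}$ or $E\subset\bigotimes_{y\ne x}V^{(y)}$. The latter subalgebras have intersection $\C\one$, so $E\subset V^{(x)}$ for some $x$. By the same lemma, $V^{(x)}$ lies in $D$ or in $E$. Since $D\cap E=\C\one$, we get $E=V^{(x)}$. The remaining assertions follow.
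\end{proof}

From now on we fix a finite group $G\le\Aut(U)$ and a decomposition
\begin{equation}\label{setup}
U=\bigotimes_{x\in\Omega}V^{(x)},\qquad gV^{(x)}=V^{(gx)}\quad(g\in G),
\end{equation}
for an action of $G$ on a finite set $\Omega$. For $U=V^{\otimes k}$ and \emph{any} $G$, Theorem \ref{unique} allows us to take $k$ copies of each indecomposable factor of $V$. Indecomposability plays no further role, so for $G\le\Aut(V)\wr S_k$ we may simply take the $k$ copies of $V$. For $C\subset\Omega$ put $V^{(C)}=\bigotimes_{x\in C}V^{(x)}$. Restrictions of an automorphism are denoted by the same letter.

\subsection{One cycle}

Let $C\subset\Omega$ be a cycle of $g\in G$, of length $n\geq 1$, and let $x\in C$. For a $g$-twisted $V^{(C)}$-module $M$, let $M^{(x)}$ be the same space with the operators
\[
X_{M^{(x)}}(v,y)=X_M(n^{L[0]}v,y^n)\qquad(v\in V^{(x)}).
\]
This is the change of variable of \cite{BDM}, written in Zhu's coordinate. In \cite{BDM} the automorphism $g^n$ of $V^{(x)}$ is the $n$-th power of an automorphism of $V^{(x)}$. Here it is arbitrary.

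\begin{proposition}\label{cycle}
(1) The map $M\mapsto M^{(x)}$ is a bijection from the classes of irreducible $g$-twisted $V^{(C)}$-modules to the classes of irreducible $g^n$-twisted $V^{(x)}$-modules.

(2) We have $o_M(v)=o_{M^{(x)}}(n^{-L[0]}v)$ for $v\in V^{(x)}$, and $\tilde L_M=\frac1n\tilde L_{M^{(x)}}$.

(3) Let $f\in G$ commute with $g$, and let $M'$ be a $g$-twisted $V^{(fC)}$-module. Then the $f$-maps $M\to M'$ are exactly the $f$-maps $M^{(x)}\to M'^{(fx)}$.
\end{proposition}

\begin{proof}
Condition (\ref{mono}) for $M^{(x)}$ and $g^n$ is clear. We check the two conditions of Lemma \ref{crit}.

Let $u,v\in V^{(x)}$ with $g^nu=e^{-2\pi ins_0}u$. By (\ref{mono2}), $u\{s\}=0$ on $M$ unless $s\in s_0+\frac1n\Z$. For such $s$, the vector $u'=\frac1n\sum_{l=0}^{n-1}e^{2\pi ils}g^lu$ satisfies $gu'=e^{-2\pi is}u'$ and $u'\{s\}=u\{s\}$. For $0<l<n$ the vectors $g^lu$ and $v$ lie in different tensor factors, so $(g^lu)[j]v=0$ for $j\ge0$. Applying (\ref{comm}) to $u'$, we obtain
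\[
[X_M(u,z_1),X_M(v,z_2)]=\frac1n\sum_{s\in s_0+\frac1n\Z}\Big(\frac{z_2}{z_1}\Big)^s\sum_{j\ge0}\frac{s^j}{j!}X_M(u[j]v,z_2).
\]
The inner sum is a polynomial in $s$. Multiplication by $(z_1/z_2)^{1/n}-1$ replaces it by its finite difference with step $1/n$. So a power of $(z_1/z_2)^{1/n}-1$ kills the commutator. This proves (\ref{loc}) for $M^{(x)}$.

Let $F'$ be the series (\ref{loc}) for $M^{(x)}$ and $u,v$. Let $F$ be the series for $M$ and $n^{L[0]}u,n^{L[0]}v$, with the same large $m$. Then $F(y_1^n,y_2^n)=p(y_1/y_2)^mF'(y_1,y_2)$, where $p(y)=1+y+\dots+y^{n-1}$. Hence
\begin{align*}
p(e^w)^mF'(ye^w,y)&=(e^{nw}-1)^mX_M\big(Y[n^{L[0]}u,nw]n^{L[0]}v,y^n\big)\\
&=(e^{nw}-1)^mX_M\big(n^{L[0]}Y[u,w]v,y^n\big).
\end{align*}
Dividing by the invertible power series $p(e^w)^m$ gives (\ref{ass}) for $M^{(x)}$.

The first formula in (2) holds by definition. Let $\tilde\omega^x$ be Zhu's conformal vector of $V^{(x)}$. That of $V^{(C)}$ is $\sum_{l=0}^{n-1}g^l\tilde\omega^x$, so (\ref{mono2}) gives $\tilde L_M=n\,o_M(\tilde\omega^x)=n\cdot n^{-2}\tilde L_{M^{(x)}}$. This proves (2) and the grading conditions. Thus $M^{(x)}$ is a $g^n$-twisted module.

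Consider the set of $u\in V^{(C)}$ for which $X_M(u,z)$ preserves a given subspace. It is $g$-stable by (\ref{mono2}) and closed under all products $u[j]v$ by (\ref{ass}). So it equals $V^{(C)}$ as soon as it contains $V^{(x)}$. The same is true of the set of $u$ with $\phi X_M(u,z)=X_{M'}(fu,z)\phi$, for a given linear map $\phi$. This proves (3). It also shows that $M\mapsto M^{(x)}$ preserves irreducibility and is injective on isomorphism classes.

For surjectivity we count. The irreducible $V^{(C)}$-modules are the products $\bigotimes_{y\in C}W_y$ of irreducible modules \cite{FHL}. Such a product is $g$-stable if and only if $W_{gy}\cong{}^gW_y$ for all $y$. So the $g$-stable products correspond to the $g^n$-stable irreducible $V^{(x)}$-modules $W_x$. By Theorem \ref{DLM}(4), the two finite sets in (1) have the same size.
\end{proof}

\subsection{Several cycles and the action of the centralizer}

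Choose a point $x_C$ in each cycle $C$ of $g$. For $h$ in the centralizer $C_G(g)$, choose integers $r(h,C)$ with
\[
hx_C=g^{r(h,C)}x_{hC}.
\]

\begin{proposition}\label{several}
(1) The irreducible $g$-twisted $U$-modules are the products $M=\bigotimes_CM_C$ of irreducible $g$-twisted $V^{(C)}$-modules. They are classified by the families of irreducible $g^{|C|}$-twisted $V^{(x_C)}$-modules $W_C=M_C^{(x_C)}$.

(2) Let $h\in C_G(g)$. The $h$-maps of $M$ are the products $\bigotimes_C\phi_C$ of $h$-maps $\phi_C:M_C\to M_{hC}$.

(3) Put $\theta_C=e^{2\pi i\tilde L_{M_C}}=e^{2\pi i\tilde L_{W_C}/|C|}$. The $h$-maps $M_C\to M_{hC}$ are the maps
\[
\phi_C=\theta_{hC}^{\,r(h,C)}\psi_C,\qquad\text{where $\psi_C:W_C\to W_{hC}$ is a $g^{-r(h,C)}h$-map.}
\]
\end{proposition}

\begin{proof}
As in the untwisted case \cite{FHL}, the density theorem shows that $\bigotimes_CM_C$ is irreducible. Its restriction to $V^{(C)}$ is a sum of copies of $M_C$, so it determines each $M_C$. The number of $g$-stable irreducible $U$-modules is the product of the corresponding numbers for the $V^{(C)}$. So the list is complete by Theorem \ref{DLM}(4), and (1) follows from Proposition \ref{cycle}(1).

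Since ${}^hM=\bigotimes_C{}^hM_C$, part (2) follows from (1) and Schur's lemma. Part (3) follows from Proposition \ref{cycle}(3), because $\theta_{hC}$ is a $g$-map and $g^{-r(h,C)}h$ sends $x_C$ to $x_{hC}$.
\end{proof}

\section{Trace functions and the $S$-matrix of $V^{\otimes k}$}

In this section we reduce the modular transformations of all twisted trace functions of $U$ to those of the factors in (\ref{setup}).

\subsection{Trace functions}

Let $g,h\in G$ commute, and let $\cO(g,h)$ be the set of orbits of $\langle g,h\rangle$ on $\Omega$. For $\xi\in\cO(g,h)$ choose a point $x=x_\xi\in\xi$, and let $C$ be the cycle of $g$ through $x$. Following \cite{Ba2}, put $\lambda=\lambda_\xi=|C|$ and $\mu=\mu_\xi=|\xi|/\lambda$. The cycles of $g$ in $\xi$ are $C,hC,\dots,h^{\mu-1}C$, so we can choose an integer $\kappa=\kappa_\xi$ with $h^\mu x=g^\kappa x$. Its class modulo $\lambda$ does not depend on $x$. Define
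\[
H_\xi=\begin{pmatrix}\mu&\kappa\\0&\lambda\end{pmatrix},\qquad g_\xi=g^\lambda|_{V^{(x)}},\qquad h_\xi=g^{-\kappa}h^\mu|_{V^{(x)}}.
\]

Let $\bM=(\bigotimes M_{C'},\bigotimes\phi_{C'})$ be a marked $U$-module of type $(g,h)$. Its \emph{component at $\xi$} is
\begin{equation}\label{component}
\bM_\xi=\big(M_C^{(x)},\ \theta_C^{-\kappa}\,\phi_{h^{\mu-1}C}\cdots\phi_{hC}\,\phi_C\big).
\end{equation}
By Proposition \ref{cycle}, this is a marked $V^{(x)}$-module of type $(g_\xi,h_\xi)$. If we take $x=x_C$ and $\kappa=\sum_{j=0}^{\mu-1}r(h,h^jC)$, then in the notation of Proposition \ref{several} it is simply
\[
\bM_\xi=(W_C,\ \psi_{h^{\mu-1}C}\cdots\psi_{hC}\,\psi_C).
\]
The maps $\phi_{C'}$ are determined by $\bM$ only up to scalars with product $1$. This ambiguity cancels in all products over $\xi$ below.

\begin{lemma}\label{trace}
Suppose that $\Omega$ is a single orbit $\xi$. Then the module underlying $\bM$ is determined by the module underlying $\bM_\xi$, and
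\[
Z_\bM(v,\tau)=(Z_{\bM_\xi}|H_\xi)(v,\tau)\qquad\text{for all }v\in V^{(x)}.
\]
\end{lemma}

\begin{proof}
The module $M_C^{(x)}$ determines $M_C$, and $M_{h^jC}\cong{}^{h^j}M_C$. This is the first assertion.

Let $f_j:E_j\to E_{j+1}$ ($j\in\Z/\mu\Z$) be linear maps of finite-dimensional spaces. The operator they induce on $\bigotimes_jE_j$ has trace $\tr_{E_0}f_{\mu-1}\cdots f_0$. We apply this to the weight spaces of the modules $M_{h^jC}$. Only tensors whose $\mu$ factors have equal weights contribute to the trace, and $o_M(v)$ acts on the factor $M_C$ alone. Writing $\bM_\xi=(W,\psi)$ and using Proposition \ref{cycle}(2), we get
\begin{align*}
Z_\bM(v,\tau)&=\tr_{M_C}o_{M_C}(v)\,\phi_{h^{\mu-1}C}\cdots\phi_C\,e^{2\pi i\mu\tau\tilde L_{M_C}}\\
&=\tr_{M_C}o_{M_C}(v)\,\psi\,e^{2\pi i(\mu\tau+\kappa)\tilde L_{M_C}}
=Z_{\bM_\xi}\Big(\lambda^{-L[0]}v,\frac{\mu\tau+\kappa}{\lambda}\Big).\qedhere
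\end{align*}
\end{proof}

\subsection{Modular transformations}

Let $\gamma\in\Gamma$ and $(\hat g,\hat h)=(g,h)\gamma$. Both pairs generate the same group, so they have the same orbits. We use the same points $x_\xi$ for both, and mark the data of the second pair with a hat. Put
\begin{equation}\label{Axi}
A_\xi=H_\xi\,\gamma\,\hat H_\xi^{-1}.
\end{equation}

\begin{lemma}\label{lattice}
We have $A_\xi\in\Gamma$ and $(g_\xi,h_\xi)A_\xi=(\hat g_\xi,\hat h_\xi)$.
\end{lemma}

\begin{proof}
For a row vector $w=(m,n)\in\Z^2$ put $\pi_{g,h}(w)=h^{-m}g^n$. Since $\det\gamma=1$, we have
\begin{equation}\label{pi}
\pi_{(g,h)\gamma}(w\gamma)=\pi_{g,h}(w).
\end{equation}
The lattice $\mathcal L=\{w:\pi_{g,h}(w)x=x\}$ has index $|\xi|=\det H_\xi$ and contains the rows of $H_\xi$. Hence $\mathcal L=\Z^2H_\xi$. The same argument and (\ref{pi}) give $\Z^2\hat H_\xi=\mathcal L\gamma=\Z^2H_\xi\gamma$. So $A_\xi$ is integral, and its determinant is $1$.

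On $V^{(x)}$ we have $\pi_{g_\xi,h_\xi}(w)=\pi_{g,h}(wH_\xi)$, and similarly for the second pair. Therefore
\[
\pi_{g_\xi,h_\xi}(w)=\pi_{\hat g,\hat h}(wH_\xi\gamma)=\pi_{\hat g,\hat h}(wA_\xi\hat H_\xi)=\pi_{\hat g_\xi,\hat h_\xi}(wA_\xi).
\]
Comparing this with (\ref{pi}) for $(g_\xi,h_\xi)$ and $A_\xi$ finishes the proof.
\end{proof}

\begin{theorem}\label{product}
Let $\bM$ and $\bN$ be marked $U$-modules of types $(g,h)$ and $(g,h)\gamma$. Then
\[
\rho_U(\gamma)_{\bM,\bN}=\prod_{\xi\in\cO(g,h)}\rho_{V^{(x_\xi)}}(A_\xi)_{\bM_\xi,\bN_\xi}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{several}, the marked $U$-modules of either type are exactly the tensor products of marked $V^{(\xi)}$-modules of that type. The operator $o(\bigotimes_\xi u_\xi)$ is the sum of the operators $\bigotimes_\xi u_\xi\{s_\xi\}$ with $\sum s_\xi=0$, and only the term with all $s_\xi=0$ contributes to a trace. So trace functions factor over the orbits, compatibly with the action of $\gamma$. By Theorem \ref{DLM}(2), so do the coefficients $\rho_U(\gamma)_{\bM,\bN}$. We may therefore assume that $\Omega$ is a single orbit $\xi$.

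Restrict the identity $Z_\bM|\gamma=\sum_\bN\rho_U(\gamma)_{\bM,\bN}Z_\bN$ to the $L[0]$-stable subspace $V^{(x)}$. By Lemma \ref{trace} it becomes
\[
Z_{\bM_\xi}|H_\xi\gamma=\sum_\bN\rho_U(\gamma)_{\bM,\bN}\,Z_{\bN_\xi}|\hat H_\xi.
\]
Since $H_\xi\gamma=A_\xi\hat H_\xi$ and $Z\mapsto Z|\hat H_\xi$ is injective, we obtain
\[
Z_{\bM_\xi}|A_\xi=\sum_\bN\rho_U(\gamma)_{\bM,\bN}\,Z_{\bN_\xi}.
\]
The $\bN_\xi$ have type $(g_\xi,h_\xi)A_\xi$ by Lemma \ref{lattice}. Their underlying modules are pairwise inequivalent by Lemma \ref{trace}. Theorem \ref{DLM}(2) and (3) for $V^{(x)}$ now identify the coefficients.
\end{proof}

\subsection{Permutations}\label{perm}

Let $U=V^{\otimes k}$, $\Omega=\{1,\dots,k\}$ and $G\le S_k$. Let $W^j$ ($j\in I$) be the irreducible $V$-modules, with $W^0=V$. Let $\epsilon_j$ be the conformal weight of $W^j$ minus $c_V/24$.

By Proposition \ref{several}, the irreducible $g$-twisted modules $M(g,\bp)$ are indexed by the maps $\bp:\Omega\to I$ that are constant on the cycles of $g$, with $W_C=W^{\bp(C)}$. The label does not depend on the points $x_C$, because $\theta_C$ is an isomorphism of $V$-modules $M_C^{(x)}\to M_C^{(gx)}$. An element $t\in G$ acts on labels by $t(g,\bp)=(tgt^{-1},\bp\circ t^{-1})$. We write $G_{g,\bp}$ for the stabilizer of $(g,\bp)$.

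The operator $\vartheta_C=e^{-2\pi i\epsilon_{\bp(C)}/|C|}\theta_C$ on $W^{\bp(C)}$ satisfies $\vartheta_C^{|C|}=1$. For $h\in G_{g,\bp}$ the spaces $M_C$ and $M_{hC}$ are both $W^{\bp(C)}$, and
\begin{equation}\label{canon}
\phi(h)=\bigotimes_C\big(\vartheta_{hC}^{\,r(h,C)}:M_C\to M_{hC}\big)
\end{equation}
is an $h$-map by Proposition \ref{several}. Since $r(hh',C)\equiv r(h,h'C)+r(h',C)$ modulo $|C|$, the map $\phi$ is a linear representation of $G_{g,\bp}$. The product $\phi_{h^{\mu-1}C}\cdots\phi_C$ equals $\vartheta_C^\kappa$ for every cycle $C\subset\xi$. Hence
\begin{equation}\label{permcomp}
\big(M(g,\bp),\phi(h)\big)_\xi\cong\big(W^{\bp(\xi)},\ e^{-2\pi i\epsilon_{\bp(\xi)}\kappa_\xi/\lambda_\xi}\big).
\end{equation}
Passing to ${}^tM(g,\bp)$ only relabels the cycles. So (\ref{permcomp}) also holds for $({}^tM(g,\bp),\phi(h))$, with label $\bp\circ t^{-1}$ and type $(tgt^{-1},tht^{-1})$. We call all these marked modules \emph{standard}.

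For $A=\sm abcd\in\Gamma$ with $c>0$, put
\[
\Lambda(a/c)_{j,l}=e^{-2\pi i(a\epsilon_j+d\epsilon_l)/c}\,\rho_V(A)_{j,l}\qquad(j,l\in I).
\]
The right side is unchanged when $A$ is multiplied by $T$ on either side. So $\Lambda$ is a well-defined function on $\mathbb Q/\Z$, and $\Lambda(0)=\rho_V(S)$. These are the $\Lambda$-matrices of \cite{Ba2}, with signs as in the formula for $\Lambda(1/n)$ given there.

\begin{corollary}\label{permS}
Let $\bM,\bN$ be standard marked modules of types $(g,h)$ and $(h,g^{-1})$, with labels $\bp,\bp'$. Then
\[
\rho_U(S)_{\bM,\bN}=\prod_{\xi\in\cO(g,h)}\Lambda(\kappa_\xi/\lambda_\xi)_{\bp(\xi),\bp'(\xi)}.
\]
\end{corollary}

\begin{proof}
Put $j=\bp(\xi)$ and $l=\bp'(\xi)$. By (\ref{permcomp}), the factor of $\xi$ in Theorem \ref{product} is
\[
e^{-2\pi i\epsilon_j\kappa/\lambda}\,\rho_V(A_\xi)_{j,l}\,e^{2\pi i\epsilon_l\hat\kappa/\hat\lambda},\qquad
A_\xi=\frac1{|\xi|}\begin{pmatrix}\kappa\hat\lambda&-\kappa\hat\kappa-\mu\hat\mu\\ \lambda\hat\lambda&-\lambda\hat\kappa\end{pmatrix}.
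\]
This matrix has $c>0$, $a/c=\kappa/\lambda$ and $d/c=-\hat\kappa/\hat\lambda$.
\end{proof}

\section{$S$-matrix for $(V^{\otimes k})^G$}

We return to an arbitrary finite group $G\le\Aut(U)$. We list the irreducible $U^G$-modules, prove the main theorem, and then specialize it to permutation groups.

\subsection{Irreducible modules}

For an irreducible $g$-twisted $U$-module $M$, let $G_M$ be the group of all $h\in C_G(g)$ for which $M$ is $h$-stable. Choose $h$-maps $\phi_M(h)$ for $h\in G_M$. They form a projective representation, and we normalize them so that its cocycle takes values in roots of unity. Proposition \ref{several} describes $M$, $G_M$ and $\phi_M$ entirely in terms of twisted modules for the factors $V^{(x)}$.

Let $\chi$ run over the characters of the irreducible projective representations $E_\chi$ of $G_M$ with this cocycle. Then
\begin{equation}\label{SW}
M=\bigoplus_\chi E_\chi\otimes[M,\chi],\qquad[M,\chi]=\Hom_{G_M}(E_\chi,M),
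\end{equation}
and each $[M,\chi]$ is a $U^G$-module. We quote the following classification.

\begin{proposition}\label{list}
Let $M$ run over representatives of the $G$-orbits of irreducible $g$-twisted $U$-modules, $g\in G$. The modules $[M,\chi]$ are irreducible and pairwise inequivalent, and every irreducible $U^G$-module is one of them.
\end{proposition}

Irreducibility and inequivalence are proved in \cite{MT,DRX1}. Given Theorem \ref{reg}, completeness is proved in \cite{DRX1} under a positivity assumption. In general it follows from \cite{Mc}, where the category of $U^G$-modules is identified with the $G$-equivariantization of the category of twisted $U$-modules.

\subsection{The $S$-matrix}

\begin{theorem}\label{main}
Let $V$ be strongly rational and let $G$ be any finite group of automorphisms of $U=V^{\otimes k}$. Write $U=\bigotimes_{x\in\Omega}V^{(x)}$ as in (\ref{setup}), with each $V^{(x)}$ a copy of a tensor factor of $V$. Let $[M,\chi]$ and $[N,\chi']$ be as in Proposition \ref{list}, where $M$ is $g$-twisted and $N$ is $g'$-twisted. Then for every $\gamma\in SL_2(\Z)$,
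\begin{equation}\label{mainformula}
\rho_{U^G}(\gamma)_{[M,\chi],[N,\chi']}=\frac1{|G_M||G_N|}\sum_{(h,h',t)}\overline{\chi(h)}\,\chi'(h')\prod_{\xi\in\cO(g,h)}\rho_{V^{(x_\xi)}}(A_\xi)_{\bM_\xi,\bN_\xi}.
\end{equation}
The sum is over the triples $(h,h',t)\in G_M\times G_N\times G$ with
\[
(g,h)\gamma=(tg't^{-1},th't^{-1}).
\]
Here $\bM=(M,\phi_M(h))$ and $\bN=({}^tN,\phi_N(h'))$, their components are given by (\ref{component}), and $A_\xi$ is given by (\ref{Axi}).

In particular, the $S$-matrix is obtained by putting $h=tg't^{-1}$ and $h'=t^{-1}g^{-1}t$, and summing over those $t\in G$ for which $h\in G_M$ and $h'\in G_N$.
\end{theorem}

\begin{proof}
The decomposition exists by Theorem \ref{unique}. We average as in \cite{DRX2}. By (\ref{SW}) and the orthogonality of projective characters, the following identities hold on $U^G$:
\begin{equation}\label{fourier}
Z_{(N,\phi_N(h'))}=\sum_{\chi'}\chi'(h')Z_{[N,\chi']},\qquad
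Z_{[M,\chi]}=\frac1{|G_M|}\sum_{h\in G_M}\overline{\chi(h)}\,Z_{(M,\phi_M(h))}.
\end{equation}

Fix $h\in G_M$ and put $(\hat g,\hat h)=(g,h)\gamma$. Every irreducible module twisted by an element of $G$ is isomorphic to ${}^tN$ for exactly one representative $N$ and exactly $|G_N|$ elements $t\in G$. If $N$ is $g'$-twisted, then ${}^tN$ is $\hat g$-twisted and $\hat h$-stable precisely when $\hat g=tg't^{-1}$ and $h'=t^{-1}\hat ht$ lies in $G_N$. In that case $\phi_N(h')$ is an $\hat h$-map of ${}^tN$. So Theorem \ref{DLM}(3) reads
\[
Z_\bM|\gamma=\sum_N\frac1{|G_N|}\sum_{(h',t)}\rho_U(\gamma)_{\bM,\bN}\,Z_\bN,
\]
where $(h',t)$ runs over the pairs just described.

Since $t$ fixes $U^G$ pointwise, $Z_\bN=Z_{(N,\phi_N(h'))}$ on $U^G$. Together with (\ref{fourier}), this gives
\[
Z_{[M,\chi]}|\gamma=\sum_{N,\chi'}\Big(\frac1{|G_M||G_N|}\sum_{(h,h',t)}\overline{\chi(h)}\,\chi'(h')\,\rho_U(\gamma)_{\bM,\bN}\Big)Z_{[N,\chi']}.
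\]
The functions $Z_{[N,\chi']}$ are linearly independent, by Proposition \ref{list} and Theorem \ref{DLM}(2) for $U^G$. Theorem \ref{product} now yields (\ref{mainformula}). The last assertion follows from $(g,h)S=(h,g^{-1})$.
\end{proof}

The twisted modular matrices of the indecomposable factors are a necessary input, as the case $k=1$ shows. Here is a small example that is not a permutation orbifold.

\begin{example}
Let $\alpha\in\Aut(V)$ have order $m$. Define $g(u\otimes v)=\alpha v\otimes u$ on $V^{\otimes2}$, and let $G=\langle g\rangle$, a group of order $2m$. Irreducible $g$-twisted modules $M,N$ correspond to irreducible $\alpha$-twisted $V$-modules $W,W'$. Let $\epsilon,\epsilon'$ be the lowest eigenvalues of $\tilde L_W,\tilde L_{W'}$. Then $G$ acts linearly on $M$ by $\phi_M(g)=e^{\pi i(\tilde L_W-\epsilon)}$, and likewise on $N$. Take $\kappa=1$ for $(g,g)$ and $\hat\kappa=-1$ for $(g,g^{-1})$. Then $A_\xi=\sm1021$, and
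\[
\rho_{U^G}(S)_{[M,\chi],[N,\chi']}=\frac1{2m}\,\overline{\chi(g)\chi'(g)}\;e^{-\pi i(\epsilon+\epsilon')}\,\rho_V\sm1021_{(W,1),(W',1)}.
\]
\end{example}

\subsection{Permutation orbifolds}

Let $G\le S_k$, with the notation of Section \ref{perm}. Using the linear representations (\ref{canon}), we label the irreducible $U^G$-modules as $[g,\bp,\chi]$. Here $(g,\bp)$ is an orbit representative and $\chi$ is an ordinary irreducible character of $G_{g,\bp}$.

For $P=[g_0,\bp_0,\chi]$, put $\chi_P(\bp,g,h)=\chi(t^{-1}ht)$ if $(g,\bp)=t(g_0,\bp_0)$ for some $t\in G$ and $h\in G_{g,\bp}$. Put $\chi_P(\bp,g,h)=0$ otherwise. Write $r_\xi(g,h)=\kappa_\xi/\lambda_\xi\in\mathbb Q/\Z$. The formulas in the next corollary are those predicted in \cite{Ba1,Ba2}.

\begin{corollary}\label{bantay}
Let $V$ be strongly rational and let $G$ be any subgroup of $S_k$.

(1) The entry of the $S$-matrix of $(V^{\otimes k})^G$ at $[g,\bp,\chi]$ and $[g',\bp',\chi']$ is
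\[
\frac1{|G_{g,\bp}||G_{g',\bp'}|}\sum_t\overline{\chi(tg't^{-1})\,\chi'(t^{-1}gt)}\prod_{\xi\in\cO(g,tg't^{-1})}\Lambda\big(r_\xi(g,tg't^{-1})\big)_{\bp(\xi),\,\bp'(t^{-1}\xi)},
\]
where $t$ runs over the elements of $G$ with $tg't^{-1}\in G_{g,\bp}$ and $t^{-1}gt\in G_{g',\bp'}$.

(2) The diagonal entry of $\rho_{U^G}(T)$ at $[g,\bp,\chi]$ is $\frac{\chi(g)}{\chi(1)}\prod_Ce^{2\pi i\epsilon_{\bp(C)}/|C|}$, where $C$ runs over the cycles of $g$.

(3) For irreducible modules $P_1,P_2,P_3$, the multiplicity of $U^G$ in $P_1\boxtimes P_2\boxtimes P_3$ is
\[
\frac1{|G|}\sum_{h\in G}\ \sum_{\substack{g_1,g_2,g_3\in C_G(h)\\g_1g_2g_3=1}}\ \sum_{\bp_1,\bp_2,\bp_3}\ \prod_{a=1}^3\overline{\chi_{P_a}(\bp_a,g_a,h)}\ \prod_\eta D_\eta.
\]
Here $\bp_a$ runs over the maps $\Omega\to I$ fixed by $g_a$ and $h$, and $\eta$ runs over the orbits of $\langle g_1,g_2,h\rangle$. If $\eta$ contains $n_\eta$ cycles of $h$, then
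\[
D_\eta=\sum_{j\in I}\big(\rho_V(S)_{0,j}\big)^{-n_\eta}\prod_{a=1}^3\ \prod_{\xi\in\cO(g_a,h),\ \xi\subset\eta}\Lambda\big(r_\xi(g_a,h)\big)_{\bp_a(\xi),\,j}.
\]
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{main} combined with Corollary \ref{permS}. Part (2) holds because $e^{2\pi i\tilde L_M}=\bigotimes_C\theta_C$, while $\phi(g)=\bigotimes_C\vartheta_C$ and $g$ is central in $G_{g,\bp}$.

For (3), write $S_{P,Q}$ for the entries in (1). Let $Q=[h,\bp',\psi]$ and $K=G_{h,\bp'}$. Conjugating each term of (1) by $t^{-1}$ gives
\[
S_{P,Q}=\langle F_P,\psi\rangle=\frac1{|K|}\sum_{g\in K}F_P(g)\overline{\psi(g)},\qquad
F_P(g)=\sum_\bp\overline{\chi_P(\bp,g,h)}\prod_{\xi\in\cO(g,h)}\Lambda\big(r_\xi(g,h)\big)_{\bp(\xi),\bp'(\xi)},
\]
and $F_P$ is a class function on $K$. In particular, $S_{U^G,Q}=\frac{\psi(1)}{|K|}\prod_C\rho_V(S)_{0,\bp'(C)}$, where $C$ runs over the cycles of $h$.

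By the Verlinde formula \cite{H}, the multiplicity is $\sum_QS_{P_1,Q}S_{P_2,Q}S_{P_3,Q}/S_{U^G,Q}$. We first sum over $\psi$, using the convolution identity for class functions
\[
\sum_\psi\frac{|K|}{\psi(1)}\prod_{a=1}^3\langle F_a,\psi\rangle=\frac1{|K|}\sum_{\substack{g_1,g_2,g_3\in K\\g_1g_2g_3=1}}F_1(g_1)F_2(g_2)F_3(g_3).
\]
Next, summing over orbit representatives $(h,\bp')$ with weight $1/|K|$ is the same as summing over all pairs with weight $1/|G|$. Finally, for fixed $h,g_1,g_2,g_3$, the map $\bp'$ is an arbitrary function on the set of orbits $\eta$. The sum over $\bp'$ therefore factors as $\prod_\eta D_\eta$.
\end{proof}

We end with the group considered in \cite{DXY1}. Let $\Omega=\Z/k\Z$, $\sigma(x)=x+1$ and $G=\langle\sigma\rangle$. A label $(\sigma^r,\bp)$ is a map $\bp:\Z/k\Z\to I$ whose least period $n$ divides $r$. Its stabilizer is $\langle\sigma^n\rangle$, with characters $\chi_u(\sigma^j)=e^{-2\pi iuj/k}$ for $0\le u<k/n$.

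\begin{corollary}\label{cyclic}
Let $\bp,\bp'$ have least periods $n,n'$. Put $d=\gcd(r,k)$ and $f=\gcd(d,s)$, and choose $m$ with $mr\equiv d\pmod k$. The entry of the $S$-matrix of $(V^{\otimes k})^{\langle\sigma\rangle}$ at $[\sigma^r,\bp,\chi_u]$ and $[\sigma^s,\bp',\chi_{u'}]$ is
\[
\frac{nn'}{k^2}\,e^{2\pi i(us+u'r)/k}\sum_{t=0}^{k-1}\prod_{x=1}^f\Lambda\Big(\frac{msd}{fk}\Big)_{\bp(x),\,\bp'(x-t)}
\]
if $n\mid s$ and $n'\mid r$, and is $0$ otherwise.
\end{corollary}

\begin{proof}
The orbits of $\langle\sigma^r,\sigma^s\rangle$ are the residue classes modulo $f$. Each has $\lambda=k/d$ and $\mu=d/f$. Since $s\mu\equiv r\cdot ms/f\pmod k$, we may take $\kappa=ms/f$. Now apply Corollary \ref{bantay}(1).
\end{proof}

\begin{remark}
For composite $k$, Corollary \ref{cyclic} differs in two ways from the arXiv version of \cite{DXY1}.

First, Lemma 4.4 there has a factor $(l_1/l)^f$, where $l_1$ and $l$ are the orders of $\sigma^r$ and $\sigma^s$. This factor should be omitted. For holomorphic $V$ and $k=4$ it would give entries of absolute value $1/2$ for $(r,s)=(1,2)$ and $1/8$ for $(r,s)=(2,1)$, although the $S$-matrix is symmetric. The correct absolute value is $1/4$.

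Second, the list of irreducible modules there distinguishes only constant from nonconstant labels. Intermediate periods also matter. For example, if $j\ne l$, then $W^j\otimes W^l\otimes W^j\otimes W^l$ is $\sigma^2$-stable and splits into two irreducible modules.
\end{remark}

\end{document}
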